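\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf\Large A problem of Chen, Gould, Hirohata, Ota and Shan\\ on vertex-disjoint chorded cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Gould, Hirohata, Ota and Shan showed that minimum degree $3k+8$ forces $k$ vertex-disjoint chorded cycles of the same length in a sufficiently large graph.
They left open whether the necessary value $3k$ is enough.
We prove that it is for every $k$, and that the chorded cycles can be taken isomorphic.
Along the way we show that every $n$-vertex graph of minimum degree at least three has a chorded cycle of length at most $53\log_2 n$.
We also determine, for all $c\geq 1$ and $k\geq 8$, the least minimum degree that forces $k$ vertex-disjoint cycles of the same length with $c$ chords each in a large graph: it is $k\lceil 1+\sqrt{c+1}\,\rceil$.
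\end{abstract}

\section{Introduction}
Our graphs are finite and simple, {\it disjoint} is short for {\it vertex-disjoint}, and $\log$ denotes the logarithm to base two when no base is shown.

By a theorem of Corr\'adi and Hajnal \cite{CH}, minimum degree $2k$ forces $k$ disjoint cycles in any graph with at least $3k$ vertices.
H\"aggkvist (for $k=2$) and Thomassen \cite{T83} conjectured that, once the graph is large, the same degree forces $k$ disjoint cycles of a common length.
Egawa \cite{E96} established this for $k\geq 3$, and Verstra\"ete \cite{V03} for all $k\geq 2$.
A {\it chorded cycle} is a graph made of a cycle and one further edge joining two of its vertices; its {\it length} is that of the cycle.
Finkel \cite{F08} obtained the chorded counterpart of the Corr\'adi--Hajnal theorem: minimum degree $3k$ forces $k$ disjoint chorded cycles in any graph with at least $4k$ vertices.
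The chorded counterpart of the Egawa--Verstra\"ete theorem was taken up by Chen, Gould, Hirohata, Ota and Shan \cite{CGHOS}.
They found $k$ disjoint chorded cycles of the same length in every sufficiently large graph of minimum degree at least $3k+8$.
To our knowledge this bound has not been improved (the surveys \cite{CY,G22} describe the area).
The problem left by their work is to remove the additive term.

\begin{conj}[see \cite{CGHOS}]\label{conj}
For each $k\geq 1$, all sufficiently large graphs of minimum degree at least $3k$ have $k$ disjoint chorded cycles of the same length.
\end{conj}

Our main result confirms this for every $k$, with a stronger conclusion.

\begin{thm}\label{THM:main}
For each $k\geq 1$ there is an integer $n_k$ such that every graph with at least $n_k$ vertices and minimum degree at least $3k$ has $k$ disjoint, pairwise isomorphic chorded cycles.
\end{thm}

A cycle of length $2h$ in a complete bipartite graph has exactly $h(h-2)$ chords.
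So a chorded cycle in $K_{3k-1,n-3k+1}$ uses at least three vertices of each side, and the degree $3k$ cannot be lowered.

The main tool in \cite{CGHOS} is that a loopless multigraph with $n$ vertices and minimum degree at least five has a chorded cycle of length at most $300\log n$.
In a simple graph, minimum degree three already gives a chorded cycle, and it remained open whether it gives one of logarithmic length.
The key lemma behind Theorem \ref{THM:main} settles this as well.

\begin{thm}\label{THM:short}
Every $n$-vertex graph of minimum degree at least three has a chorded cycle of length at most $53\log n$.
\end{thm}

Cubic graphs of logarithmic girth \cite{ES} show that only the constant can be improved.

One may also ask for $c$ chords in each cycle. Let $s=\lceil 1+\sqrt{c+1}\,\rceil$, the least positive integer with $s(s-2)\geq c$.
The graph $K_{sk-1,n-sk+1}$ shows that minimum degree $sk$ is needed, even with no condition on the lengths.
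The problem without that condition was studied by Gould, Horn and Magnant \cite{GHM}, and Chiba and Lichiardopol showed that $sk$ is then sufficient in large graphs for $k\geq 2$ (see \cite{CY}).
We prove that the lengths can be made equal at no cost in the degree when $k\geq 8$.

\begin{thm}\label{THM:many}
Let $c\geq 1$ and $k\geq 8$. Every sufficiently large graph of minimum degree at least $k\lceil 1+\sqrt{c+1}\,\rceil$ has $k$ disjoint cycles of the same length, each with at least $c$ chords.
\end{thm}

Our strategy comes from the work of Gao and Ma \cite{GM} on disjoint cycles of consecutive even lengths, which builds on that of Verstra\"ete \cite{V02}.
They remove short cycles repeatedly and reach a partition into a large sparse part $V_1$ and a tiny part $V_2$.
Their key observation is that the edges inside $V_1$ can be put to use: a cycle that links short paths of $G[V_1]$ through vertices of $V_2$ consumes fewer vertices of $V_2$ than a cycle that alternates between the two parts.
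For chorded cycles the consumption drops from three vertices to two, and this saving is what lets us reach the exact bound.

Some notation will be needed.
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $G[S]$ for the subgraph induced by $S$.
The number of neighbors of $v$ in a set or subgraph $S$ is $d_S(v)$.
A {\it chord} of a path or cycle $F$ in $G$ is an edge of $G$ that is not in $F$ and joins two vertices of $F$.
An {\it ear} of a cycle $C$ is a path that joins two distinct vertices of $C$ and has no edge and no inner vertex in $C$.
A graph has {\it radius at most $R$} if all its vertices are within distance $R$ of one vertex.

\medskip

Section 2 contains the lemmas, together with the deduction of Theorem \ref{THM:short}.
Section 3 is devoted to Theorem \ref{THM:main} and opens with an outline of the argument.
Section 4 treats Theorem \ref{THM:many}.
Section 5 gives a further result on short cycles with many chords and raises a question.

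\section{Preliminaries}
We start with two lemmas that carry the method of \cite{GM} over to our setting.
The first supplies the partition. It takes the place of the step in \cite{GM} that moves the vertices of high degree into $V_2$.

\begin{lem}\label{LEM:partition}
Let $K,p\geq 1$ and $\epsilon>0$ be fixed and let $n$ be sufficiently large.
Every $n$-vertex graph $G$ with at most $Kn$ edges has a partition $V(G)=V_1\cup V_2$ with the following properties, where $m=|V_2|$.
We have $m\geq \log n$ and $m^p\leq \epsilon n$, and every set of at most $m^p$ vertices of $V_1$ meets at most $\epsilon n$ edges of $G[V_1]$.
\end{lem}

\begin{proof}
Begin with any set $V_2$ of $\lceil \log n\rceil$ vertices.
While some set of at most $|V_2|^p$ vertices of $V_1$ meets more than $\epsilon n$ edges of $G[V_1]$, move this set to $V_2$.
There are at most $K/\epsilon$ moves, and each raises $|V_2|$ to at most its $(p+1)$-th power.
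So the final value of $m$ is bounded by a fixed power of $\log n$, and $m^p\leq \epsilon n$ follows.
\end{proof}

The second links paths into cycles through common neighbors of their ends, in the manner of Claim 2 of \cite{GM}.

\begin{lem}\label{LEM:link}
Let $P_1,\dots,P_{sk}$ be disjoint paths of the same positive length in a graph $G$, where $P_i$ has ends $u_i$ and $v_i$.
Let $A$ and $B$ be sets of vertices outside these paths, such that every $u_i$ is adjacent to all of $A$ and every $v_i$ is adjacent to all of $B$.
\begin{itemize}
\item[(a)] If $|A|,|B|\geq s\lceil k/2\rceil$ and $|A\cup B|\geq sk$, then $G$ has $k$ disjoint copies of $K_{s,s}$.
\item[(b)] If $|A\cap B|\geq hk$ for an integer $1\leq h\leq s$ and every $P_i$ has at least $q$ chords, then $G$ has $k$ disjoint cycles of the same length, each with at least $hq+2h(h-1)$ chords.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose $A'\subseteq A$ of size $s\lceil k/2\rceil$ with as few vertices in $B$ as possible.
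Then $A'\cap B=\emptyset$ or $A\setminus B\subseteq A'$.
In both cases $B\setminus A'$ has a subset $B'$ of size $s\lfloor k/2\rfloor$.
Split $A'$ and $B'$ into sets of size $s$, and complete these with vertices $u_i$ and $v_i$ respectively.

(b) Give each cycle $h$ of the paths and $h$ vertices of $A\cap B$, and arrange them alternately.
There are $2h^2$ edges between these $h$ vertices and the ends of these $h$ paths, and the cycle uses $2h$ of them.
The others are chords of the cycle, and so are the chords of the paths.
\end{proof}

To keep our subgraphs small we use the well-known technique of growing balls (see Awerbuch \cite{A85}; it is applied to small minors in \cite{FJTW}).

\begin{lem}\label{LEM:cover}
Let $\epsilon>0$. Every $n$-vertex graph $G$ has induced subgraphs $H_1,H_2,\dots$ of radius at most $\log_{1+\epsilon}n+1$ which together contain all vertices and edges of $G$ and satisfy $\sum_i|H_i|\leq (1+\epsilon)n$.
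\end{lem}

\begin{proof}
Let $N_r$ be the set of vertices within distance $r$ of a fixed vertex, and take the least $r\geq 0$ with
\begin{align}\label{equ:ball}
|N_{r+1}|\leq (1+\epsilon)|N_r|.
\end{align}
Then $(1+\epsilon)^r\leq |N_r|\leq n$. The graph $H_1=G[N_{r+1}]$ contains every edge that meets $N_r$.
Apply induction to $G-N_r$ to get the other subgraphs.
\end{proof}

Dirac \cite{D67} and Plummer \cite{P68} showed that in a 2-connected graph with no chorded cycle, every cycle has a vertex of degree two.
We need a version of this fact that controls the length.

\begin{lem}\label{LEM:ear}
Let $H$ be a graph of radius at most $R$, let $B$ be a 2-connected subgraph of $H$, and let $C$ be a cycle in $B$ with $d_B(v)\geq 3$ for all $v\in V(C)$.
Then $H$ has a chorded cycle of length at most $|C|+4R$.
\end{lem}

\begin{proof}
Fix a spanning tree of $H$ of depth at most $R$. Its fundamental cycles have length at most $2R+1$.

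We first show that every $v\in V(C)$ is an end of an ear of $C$ of length at most $2R$.
Let $e_1,e_2$ be the edges of $C$ at $v$, and let $e_3$ be another edge of $B$ at $v$.
As $B$ is 2-connected, some cycle contains $e_1$ and $e_3$, and hence avoids $e_2$.
This cycle is a sum modulo two of fundamental cycles.
So some fundamental cycle $F$ contains exactly one of $e_1,e_2$.
The other edge of $F$ at $v$ is not in $C$.
Leave $v$ along this edge and follow $F$ to the first vertex of $C-v$. This is the required ear.

Among the ears of length at most $2R$, choose one, say $P$, whose ends are closest on $C$.
Write $C=v_0v_1\dots v_{r-1}v_0$ so that $P$ joins $v_0$ and $v_j$, where $1\leq j\leq r/2$.
If $j=1$, then replacing the edge $v_0v_1$ of $C$ by $P$ gives a cycle with the chord $v_0v_1$.
So let $j\geq 2$, and take an ear $P'$ of length at most $2R$ from $v_1$ to some $v_i$.
The choice of $P$ gives $j<i\leq r-1$.
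If $P$ and $P'$ meet, then $P\cup P'$ contains an ear from $v_0$ to $v_1$, and we finish as before.
Otherwise
$$v_0\,P\,v_j\,v_{j-1}\dots v_1\,P'\,v_i\,v_{i+1}\dots v_{r-1}\,v_0$$
is a cycle with the chord $v_0v_1$. In each case the length is at most $|C|+4R$.
\end{proof}

We come to the key lemma. For Theorem \ref{THM:main} it matters that a positive proportion of the vertices are allowed to have small degree.

\begin{lem}\label{LEM:main}
Let $H$ be a graph of radius at most $R$ with $|H|\geq 2$.
If at most $|H|/16+1$ vertices of $H$ have degree at most two, then $H$ has a chorded cycle of length at most $4R+2\log_{5/4}|H|+3$.
\end{lem}

\begin{proof}
Let $L$ be the set of vertices of degree at most two in $H$.
For a 2-connected block $B$ of $H$, let $D_B=\{v\in V(B): d_B(v)=2\}$.
We first show that some 2-connected block $B$ satisfies
\begin{align}\label{equ:block}
|D_B|\leq |B|/5 \text{~~ or ~~} |D_B|\leq 2.
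\end{align}
Suppose not. Let $Z$ consist of $L$ and the cut vertices of $H$.
Form a graph $T$ whose nodes are the blocks of $H$ and the vertices of $Z$, by joining each block to the vertices of $Z$ that it contains.
This is the block--cutvertex tree with some leaves added, so it is a tree.

Both ends of a bridge lie in $Z$, so a bridge has degree two in $T$.
A 2-connected block $B$ has $D_B\subseteq Z$. Hence $d_T(B)\geq 3$ and
$$|B|<5d_T(B)\leq 15(d_T(B)-2).$$
In particular, all leaves of $T$ belong to $L$.
A vertex $v\notin L$ that lies in no 2-connected block is an end of at least three bridges, so $d_T(v)-2\geq 1$.
In the tree $T$, the sum of $d_T(x)-2$ over the nodes $x$ that are not leaves equals the number of leaves minus two. Therefore
$$|H|\leq |L|+15(|L|-2)=16|L|-30\leq |H|-14.$$
This is absurd, so there is a block $B$ as in \eqref{equ:block}.

Suppose that $|D_B|\leq |B|/5$, and put $B'=B-D_B$. Then $|D_B|\leq |B'|/4$ and
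$$e(B')\geq \frac{3|B'|-2|D_B|}{2}\geq \frac54|B'|.$$
Apply Lemma \ref{LEM:cover} to $B'$ with $\epsilon=1/4$.
One of the resulting subgraphs has at least as many edges as vertices.
A fundamental cycle $C$ of a breadth-first search tree from its center has length at most $2\log_{5/4}|H|+3$.
All vertices of $C$ have degree at least three in $B$, so Lemma \ref{LEM:ear} gives the chorded cycle.

Otherwise $|B|/5<|D_B|\leq 2$. Then $|B|\leq 9$, and any chorded cycle in $B$ is short enough.
Let $z$ be a vertex of minimum degree in $B$, and let $p_1\dots p_r$ be a longest path in $B$ with $p_1=z$.
If $d_B(p_r)=2$, then $D_B=\{z,p_r\}$ and $p_r$ has a neighbor $p_j$ with $j\leq r-2$.
In this case we pass to the path $p_1\dots p_jp_rp_{r-1}\dots p_{j+1}$.
So we may assume that $d_B(p_r)\geq 3$.
All neighbors of $p_r$ in $B$ lie on the path, and this gives a chorded cycle in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:short}]
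Take the least $r$ satisfying \eqref{equ:ball} with $\epsilon=1/15$, and let $H$ be the subgraph induced by $N_{r+1}$.
The vertices of $N_r$ have degree at least three in $H$, and $|H|-|N_r|\leq |H|/16$.
By Lemma \ref{LEM:main} there is a chorded cycle of length at most
$$4\log_{16/15}n+2\log_{5/4}n+7\leq 49.2\log n+7\leq 53\log n,$$
where we used $n\geq 4$.
\end{proof}

The three remaining lemmas are for Theorem \ref{THM:many}. The first says that a path can gain a chord cheaply.

\begin{lem}\label{LEM:extend}
Let $P$ be a path in a graph $F$ with $|F|\leq n$, and suppose that every vertex outside $P$ has degree at least three.
If an end $v$ of $P$ has a neighbor outside $P$, then $P$ can be extended beyond $v$, by at most $2\log n+1$ vertices, to a path with more chords.
\end{lem}

\begin{proof}
Let $u$ be such a neighbor and let $r=\lfloor\log n\rfloor$.
Let $T$ be a breadth-first search tree from $u$ in $F-V(P)$, cut off at depth $r$.
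If an edge other than $uv$ joins some $w\in V(T)$ to $P$, then extend $P$ through $u$ along $T$ to $w$. That edge becomes a chord.

Suppose next that an edge $ww'\notin E(T)$ joins two vertices of $T$.
Their deepest common ancestor $y$ is different from both.
Extend $P$ through $u$ along $T$ to $w$, cross to $w'$, and climb $T$ until a child of $y$ is reached.
The edge from this child to $y$ is a chord, and at most $2r+1$ vertices have been added.

If neither case occurs, then every vertex of $T$ of depth less than $r$ has at least two children.
So $|T|\geq 2^{r+1}-1\geq n$, which is impossible as $T$ misses $P$.
\end{proof}

A path with many chords need not yield a cycle with many chords, as a chain of small blocks shows.
It does so when the radius is small.

\begin{lem}\label{LEM:close}
Let $q\geq 1$ be an integer, let $H$ be a graph of radius at most $R$, and let $P$ be a path in $H$ with more than $2Rq(q+2)$ chords.
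Then $H$ has a cycle of length at most $|P|+2R$ with at least $q$ chords.
\end{lem}

\begin{proof}
Suppose not. Order the vertices of $P$ from one end to the other, and call the subpath between the ends of a chord its {\it span}.

Fix $w\in V(P)$. Consider the chords whose spans have $w$ as an inner vertex, ordered by inclusion of spans.
In a chain of $q+1$ chords, the largest chord and its span would form a cycle with $q$ chords.
An antichain of $q+2$ chords $x_iy_i$ can be labeled so that $x_1<\dots<x_{q+2}<w<y_1<\dots<y_{q+2}$, and then the cycle $x_1Px_{q+2}y_{q+2}Py_1x_1$ would have $q$ chords.
By Dilworth's theorem, at most $q(q+1)$ chords have $w$ as an inner vertex of their span.

Let $Q$ be a path of length at most $2R$ in $H$ between the ends of $P$.
The vertices of $Q$ cut $P$ into at most $2R$ segments.
Fix a segment $P'$, with ends $x<y$.
No vertex of $Q$ is an inner vertex of $P'$.
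Hence some subpath $Q'$ of $Q$, with no inner vertex on $P$, joins a vertex $x'\leq x$ to a vertex $y'\geq y$.
If $Q'$ is an edge of $P$, then $P'=Q'$ has no chord.
Otherwise $Q'\cup x'Py'$ is a cycle, and every chord of $P'$, except possibly $Q'$ itself, is a chord of this cycle.
So $P'$ has at most $q$ chords.

Every chord of $P$ is a chord of a segment, or its span has one of the fewer than $2R$ cutting vertices as an inner vertex.
Thus $P$ has at most $2Rq+2Rq(q+1)=2Rq(q+2)$ chords, contrary to our assumption.
\end{proof}

Ali and Staton \cite{AS} proved that minimum degree $a$ forces a cycle with $(a+1)(a-2)/2$ chords.
We need this count under a hypothesis on the ends of paths only, so we include a proof. It uses the rotations of P\'osa \cite{P76}.

\begin{lem}\label{LEM:rotate}
Let $a\geq 3$, and let $F$ be a graph that has a spanning path starting at a vertex $u$.
If every spanning path starting at $u$ ends at a vertex of degree at least $a$, then $F$ has a cycle with at least $(a+1)(a-2)/2$ chords.
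\end{lem}

\begin{proof}
Choose a spanning path $p_1\dots p_r$ with $p_1=u$ and a neighbor $p_i$ of $p_r$ so that $i$ is as small as possible.
Let $C$ be the cycle $p_i\dots p_rp_i$.
Let $S$ be the set of successors of the last $a$ neighbors of $p_r$ on the path. Then $|S|=a$ and $p_r\in S$.

If $p_{j+1}\in S$, then $j\geq i$ and $p_1\dots p_jp_rp_{r-1}\dots p_{j+1}$ is a spanning path.
So $p_{j+1}$ has degree at least $a$, and by the choice of $i$ all its neighbors lie on $C$.
Hence each vertex of $S$ is an end of at least $a-2$ chords of $C$.

If $p_j\in S$ is adjacent to $p_r$, then it is among the last $a$ neighbors of $p_r$, and so $p_jp_{j+1}$ is an edge of $C$ inside $S$.
Thus $C$ has at least $d_S(p_r)$ edges inside $S$, while $e(F[S])\leq d_S(p_r)+\binom{a-1}{2}$.
So at most $\binom{a-1}{2}$ chords have both ends in $S$.
The number of chords of $C$ is therefore at least $a(a-2)-\binom{a-1}{2}=(a+1)(a-2)/2$.
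\end{proof}

\section{Proof of Theorem~\ref{THM:main}}
The case $k=1$ follows from Theorem \ref{THM:short}. Fix $k\geq 2$ and let $n$ be sufficiently large.
Suppose that $G$ is an $n$-vertex graph of minimum degree at least $3k$ with no $k$ disjoint isomorphic chorded cycles.

\medskip
{\noindent \bf Outline of the proof.}
We take the partition $V_1\cup V_2$ of Lemma \ref{LEM:partition} and remove small pieces from $G[V_1]$ for as long as we can.
A piece is a short chorded cycle, a vertex with $3k$ neighbors in $V_2$, or a short path whose ends each have $2k$ neighbors in $V_2$.
Since $V_2$ is tiny, the pieces fall into few types, and $3k$ pieces of one type would produce the chorded cycles we want.
So the removal stops early and leaves $G[V_1]$ almost intact.
In what remains we find a subgraph of small radius in which nearly all vertices keep all their neighbors in $V_1$.
It has at most one vertex with $2k$ neighbors in $V_2$, so nearly all its vertices have degree at least $k+1\geq 3$.
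Lemma \ref{LEM:main} then finds one more piece.

\medskip

We now give the details.
Mark $3k$ edges at each vertex and delete the unmarked edges. In this way we may assume that $e(G)\leq 3kn$.
Put
$$\epsilon=1/100,\qquad R=\log_{1+\epsilon}n+1,\qquad \ell=4R+2\log_{5/4}n+3.$$
Apply Lemma \ref{LEM:partition} with $K=3k$ and $p=4k+3$ to get $V_1$, $V_2$ and $m=|V_2|$.
Since $m\geq \log n$, we have $\ell=O(m)$.
A {\it piece} is a subgraph of $G[V_1]$ with at most $\ell$ vertices that is one of the following:
\begin{itemize}
\item[(i)] a chorded cycle;
\item[(ii)] a single vertex $v$ with $d_{V_2}(v)\geq 3k$;
\item[(iii)] a path of positive length whose ends $u,v$ satisfy $d_{V_2}(u),d_{V_2}(v)\geq 2k$.
\end{itemize}
Take a maximal collection of disjoint pieces, and let $W$ be the set of their vertices.

\begin{claim}\label{Claim:W}
$|W|\leq m^p$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim:W}]
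We give a {\it type} to each piece of the collection.
In case (i) it is the isomorphism class.
In case (ii) it is a chosen set of $3k$ neighbors of $v$ in $V_2$.
In case (iii) it consists of the length of the path, a chosen set $A$ of $2k$ neighbors of $u$ in $V_2$, and a chosen set $B$ of $2k$ neighbors of $v$ in $V_2$.
There are at most $\ell^2+m^{3k}+\ell m^{4k}=O(m^{4k+1})$ types.
If each type occurs fewer than $3k$ times, then $|W|=O(m^{4k+2})$, and the claim follows as $m$ is large.

Suppose that some type occurs $3k$ times. We find $k$ disjoint isomorphic chorded cycles, which is a contradiction.
In case (i) there is nothing to prove.
In case (ii) we have a copy of $K_{3k,3k}$. It contains $k$ disjoint copies of $K_{3,3}$, and each of these contains a 6-cycle with a chord between opposite vertices.

In case (iii), let $P_1,\dots,P_{3k}$ be the paths, where $P_i$ has ends $u_i$ and $v_i$.
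If $|A\cap B|<k$, then $|A\cup B|>3k$. Also $2k\geq 3\lceil k/2\rceil$, because $k\geq 2$.
So Lemma \ref{LEM:link}(a) again gives $k$ disjoint copies of $K_{3,3}$.
If $|A\cap B|\geq k$, write $B=\{x_1,\dots,x_k,y_1,\dots,y_k\}$ with $x_1,\dots,x_k\in A$.
For $1\leq i\leq k$, the cycle
$$x_i\,u_i\,P_i\,v_i\,y_i\,v_{k+i}\,x_i$$
has the chord $x_iv_i$. These $k$ chorded cycles are disjoint and isomorphic.
\end{proof}

Let $Y=G[V_1\setminus W]$. By maximality, $Y$ contains no piece.
Claim \ref{Claim:W} and Lemma \ref{LEM:partition} show that
\begin{align}\label{equ:Y}
|Y|\geq (1-2\epsilon)n \text{~~ and ~~} W \text{ meets at most } \epsilon n \text{ edges of } G[V_1].
\end{align}
For an induced subgraph $H$ of $Y$, call a vertex $v\in V(H)$ {\it intact in $H$} if $d_H(v)=d_{V_1}(v)$.

\begin{claim}\label{Claim:H}
$Y$ has an induced subgraph $H$ of radius at most $R$ in which all but at most $|H|/16$ vertices are intact.
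\end{claim}

\begin{proof}[Proof of Claim \ref{Claim:H}]
Apply Lemma \ref{LEM:cover} to $Y$, and let $\mu(v)\geq 1$ be the number of subgraphs $H_i$ that contain $v$.
Then $\sum_v(\mu(v)-1)\leq \epsilon n$.
So the sum of $\mu(v)$ over the vertices with $\mu(v)\geq 2$ is at most $2\epsilon n$.
If $\mu(v)=1$, then the subgraph containing $v$ contains all edges of $Y$ at $v$.
Such a vertex is intact unless it has a neighbor in $W$, and by \eqref{equ:Y} at most $\epsilon n$ vertices of $Y$ have one.
Hence the number of pairs $(v,i)$ such that $v$ lies in $H_i$ and is not intact in it is at most
$$3\epsilon n\leq \frac{(1-2\epsilon)n}{16}\leq \sum_i\frac{|H_i|}{16}.$$
By averaging, one of the $H_i$ is as required.
\end{proof}

Let $H$ be given by Claim \ref{Claim:H}.
It has an intact vertex. This vertex is not a piece of kind (ii), so it has a neighbor in $V_1$ and hence in $H$. Thus $|H|\geq 2$.

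Any two vertices of $H$ are joined in $H$ by a path with at most $2R+1\leq \ell$ vertices.
As $H$ contains no piece of kind (iii), at most one vertex of $H$ has $2k$ or more neighbors in $V_2$.
Every other intact vertex $v$ satisfies
$$d_H(v)\geq 3k-(2k-1)=k+1\geq 3.$$
So at most $|H|/16+1$ vertices of $H$ have degree at most two.
By Lemma \ref{LEM:main}, $H$ has a chorded cycle of length at most $\ell$.
This is a piece inside $Y$, and the contradiction proves Theorem \ref{THM:main}. \qed

\section{Proof of Theorem~\ref{THM:many}}
We keep the plan of Section 3, with one new feature.
The ends of a piece may now have fewer neighbors in $V_2$, provided that the path makes up for this with chords of its own.

Let $k\geq 8$, $s=\lceil 1+\sqrt{c+1}\,\rceil\geq 3$ and $q=s(s-2)\geq c$, and let $n$ be sufficiently large.
Suppose that $G$ is an $n$-vertex graph of minimum degree at least $sk$ that does not have $k$ disjoint cycles of the same length with at least $q$ chords each.
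As before, we may assume that $e(G)\leq skn$. Put
$$\epsilon=\frac{1}{10s},\qquad R=\log_{1+\epsilon}n+1,\qquad t=2Rq(q+2),$$
and let $\ell=(t+1)(2\log n+1)+2R+2$.
Apply Lemma \ref{LEM:partition} with $K=sk$ and $p=2sk+5$ to get $V_1$, $V_2$ and $m=|V_2|$. This time $\ell=O(m^2)$.

For $v\in V_1$, let $b(v)$ be the least $b\in\{0,1,\dots,s-1\}$ with $d_{V_2}(v)\geq sk-4b$, and let $b(v)=s$ if there is no such $b$.
If $b(v)\geq 1$, then $d_{V_2}(v)<sk-4(b(v)-1)$, and so
\begin{align}\label{equ:b}
d_{V_1}(v)\geq 4b(v)-3.
\end{align}
In this section a {\it piece} is a subgraph of $G[V_1]$ with at most $\ell$ vertices that is one of the following:
\begin{itemize}
\item[(i)] a cycle with at least $q$ chords;
\item[(ii)] a single vertex $v$ with $b(v)=0$;
\item[(iii)] a path of positive length with ends $u,v$ and at least $b^2-1$ chords, where $b=\max\{b(u),b(v)\}$ satisfies $1\leq b\leq s-1$.
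\end{itemize}
Let $W$ be the set of vertices of a maximal collection of disjoint pieces.

\begin{claim}\label{Claim:W2}
$|W|\leq m^p$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim:W2}]
In case (i) the type of a piece is its length, and in case (ii) it is a chosen set of $sk$ neighbors in $V_2$.
In case (iii) it consists of $b$, the length, and chosen sets $A$ and $B$ of $sk-4b$ neighbors in $V_2$ of $u$ and of $v$ respectively.
There are $O(m^{2sk+2})$ types.
If each occurs fewer than $sk$ times, then $|W|=O(m^{2sk+4})$ and the claim follows.

Suppose that some type occurs $sk$ times. Case (i) contradicts our assumption on $G$ at once.
A spanning cycle of $K_{s,s}$ has $q$ chords, so $G$ does not have $k$ disjoint copies of $K_{s,s}$. This excludes case (ii).

In case (iii), put $h=s-b\geq 1$. If $|A\cap B|<hk$, then
$$|A\cup B|>2(sk-4b)-(s-b)k=sk+b(k-8)\geq sk.$$
Moreover $|A|=|B|\geq s(k-4)\geq s\lceil k/2\rceil$. So Lemma \ref{LEM:link}(a) gives $k$ disjoint copies of $K_{s,s}$, which is impossible.
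If $|A\cap B|\geq hk$, then Lemma \ref{LEM:link}(b) gives $k$ disjoint cycles of the same length, and the number of chords of each is at least
$$h(b^2-1)+2h(h-1)=s(s-2)+(h-1)\big(h-1+(b-1)^2\big)\geq q.$$
This too contradicts our assumption.
\end{proof}

Let $Y=G[V_1\setminus W]$. Then $Y$ contains no piece and \eqref{equ:Y} holds.
In particular, $b(v)\geq 1$ for all $v\in V(Y)$.

\begin{claim}\label{Claim:F}
There are nonempty induced subgraphs $F\subseteq H\subseteq Y$ such that $H$ has radius at most $R$ and $d_F(v)\geq 2b(v)-1$ for all $v\in V(F)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim:F}]
For a subgraph $J$ of $Y$, let $w(J)=\sum_{v\in V(J)}(2b(v)-2)$. By \eqref{equ:Y} and \eqref{equ:b},
$$e(Y)\geq w(Y)+\frac{|Y|}{2}-\epsilon n>w(Y)+2s\epsilon|Y|.$$
The subgraphs $H_i$ given by Lemma \ref{LEM:cover} for $Y$ satisfy $\sum_i e(H_i)\geq e(Y)$ and $\sum_i w(H_i)\leq w(Y)+2s\epsilon|Y|$.
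So one of them, say $H$, has $e(H)>w(H)$.
Starting from $H$, repeatedly delete a vertex $v$ whose current degree is at most $2b(v)-2$.
At most $w(H)$ edges are lost in total, so a nonempty graph $F$ remains.
\end{proof}

If two vertices of $H$ had $b$-value one, then a shortest path between them in $H$ would be a piece of kind (iii).
So $F$ has at most one vertex with $b$-value one, and we call it $z$ if it exists.
All other vertices of $F$ have degree at least three in $F$.
Call a path of positive length in $F$ {\it admissible} if $z$ does not exist or is one of its ends.

\begin{claim}\label{Claim:U}
There is a set $U\subseteq V(F)$ with $|U|\leq \ell$ such that $F[U]$ has an admissible spanning path, and every end $v\neq z$ of every such path satisfies $d_U(v)=d_F(v)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Claim:U}]
Since $F$ has no isolated vertex, we can start with the vertex set $U$ of an admissible edge.
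Suppose that some admissible spanning path of $F[U]$ has an end $v\neq z$ with a neighbor in $V(F)\setminus U$.
Extend this path beyond $v$ by Lemma \ref{LEM:extend}. The new path is admissible, and we replace $U$ by its vertex set.

Every spanning path of $F[U]$ has exactly $e(F[U])-|U|+1$ chords, so this quantity grows in every round.
After $\lfloor t\rfloor+1$ rounds we would have a path with more than $t$ chords and at most $\ell-2R$ vertices.
Lemma \ref{LEM:close}, applied in $H$, would then give a piece of kind (i) in $Y$.
So the process stops earlier, and the final set $U$ is as required.
\end{proof}

Choose an admissible spanning path $P$ of $F[U]$ whose ends $u,v$ minimize $b(u)+b(v)$.
Name the ends so that $b(u)\leq b(v)$, and put $b=b(v)$.
Then $b\geq 2$, and $u=z$ if $z$ exists.
So every spanning path of $F[U]$ starting at $u$ is admissible, and its other end $v'$ has $b(v')\geq b$.
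By Claims \ref{Claim:F} and \ref{Claim:U}, we get $d_U(v')\geq 2b-1$.
Lemma \ref{LEM:rotate} with $a=2b-1$ now gives a cycle $C$ in $F[U]$ with at least $b(2b-3)$ chords.

If $b=s$, then $C$ is a piece of kind (i).
Suppose that $b\leq s-1$. The set $V(C)$ spans at least $|C|+b(2b-3)$ edges, and at most $|C|-1$ of them belong to $P$.
So the number of chords of $P$ is at least
$$b(2b-3)+1=(2b-1)(b-1)\geq b^2-1,$$
and $P$ is a piece of kind (iii).
In both cases $Y$ contains a piece. This contradiction proves Theorem \ref{THM:many}. \qed

\section{Concluding remarks}
Theorem \ref{THM:short} fails if two chords are required.
Take $n/4$ copies of $K_4$ minus an edge, and join them in a ring by edges between their vertices of degree two.
In this cubic graph, a cycle inside one copy has at most one chord, and every other cycle has length at least $3n/4$.
In denser graphs, the lemmas of Section 2 do give short cycles with many chords.

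\begin{thm}\label{THM:dense}
Fix an integer $a\geq 3$ and a real $\epsilon>0$.
Every $n$-vertex graph with at least $(a-1+\epsilon)n$ edges has a cycle of length $O(\log^2 n)$ with at least $(a+1)(a-2)/2$ chords.
\end{thm}

\begin{proof}
Lemma \ref{LEM:cover}, with $\epsilon/a$ in place of $\epsilon$, gives a subgraph $H$ of radius $O(\log n)$ with $e(H)>(a-1)|H|$.
So $H$ has an induced subgraph $F$ of minimum degree at least $a$.
Run the process of Claim \ref{Claim:U} in $F$, with all paths of positive length admissible.
Each round adds $O(\log n)$ vertices and at least one chord.
Within $O(\log n)$ rounds, either Lemma \ref{LEM:close} gives the cycle in $H$, or the process stops and Lemma \ref{LEM:rotate} gives the cycle in $F[U]$.
\end{proof}

Theorems \ref{THM:main} and \ref{THM:many} give the exact minimum degree when $c=1$ or $k\geq 8$.
For $c\geq 2$ and $2\leq k\leq 7$ they show only that it lies between $sk$ and $8s$, where $s=\lceil 1+\sqrt{c+1}\,\rceil$.
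The value $sk$ can be too small when $k=1$, as disjoint copies of $K_{s+1}$ show for $c=s(s-2)$.
We end with the question of whether Theorem \ref{THM:many} remains true for $2\leq k\leq 7$.

\begin{thebibliography}{99}

\bibitem{AS} A. A. Ali and W. Staton, The extremal question for cycles with chords, {\it Ars Combin.} {\bf 51} (1999), 193--197.

\bibitem{A85} B. Awerbuch, Complexity of network synchronization, {\it J. ACM} {\bf 32} (1985), 804--823.

\bibitem{CGHOS} G. Chen, R. J. Gould, K. Hirohata, K. Ota and S. Shan, Disjoint chorded cycles of the same length, {\it SIAM J. Discrete Math.} {\bf 29} (2015), 1030--1041.

\bibitem{CY} S. Chiba and T. Yamashita, Degree conditions for the existence of vertex-disjoint cycles and paths: a survey, {\it Graphs Combin.} {\bf 34} (2018), 1--83.

\bibitem{CH} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, {\it Acta Math. Acad. Sci. Hungar.} {\bf 14} (1963), 423--439.

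\bibitem{D67} G. A. Dirac, Minimally 2-connected graphs, {\it J. Reine Angew. Math.} {\bf 228} (1967), 204--216.

\bibitem{E96} Y. Egawa, Vertex-disjoint cycles of the same length, {\it J. Combin. Theory Ser. B} {\bf 66} (1996), 168--200.

\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, {\it Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} {\bf 12} (1963), 251--257.

\bibitem{F08} D. Finkel, On the number of independent chorded cycles in a graph, {\it Discrete Math.} {\bf 308} (2008), 5265--5268.

\bibitem{FJTW} S. Fiorini, G. Joret, D. O. Theis and D. R. Wood, Small minors in dense graphs, {\it European J. Combin.} {\bf 33} (2012), 1226--1245.

\bibitem{GM} J. Gao and J. Ma, A conjecture of Verstra\"ete on vertex-disjoint cycles, arXiv preprint, 2019.

\bibitem{G22} R. J. Gould, Results and problems on chorded cycles: a survey, {\it Graphs Combin.} {\bf 38} (2022), Paper 189.

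\bibitem{GHM} R. J. Gould, P. Horn and C. Magnant, Multiply chorded cycles, {\it SIAM J. Discrete Math.} {\bf 28} (2014), 160--172.

\bibitem{P68} M. D. Plummer, On minimal blocks, {\it Trans. Amer. Math. Soc.} {\bf 134} (1968), 85--94.

\bibitem{P76} L. P\'osa, Hamiltonian circuits in random graphs, {\it Discrete Math.} {\bf 14} (1976), 359--364.

\bibitem{T83} C. Thomassen, Girth in graphs, {\it J. Combin. Theory Ser. B} {\bf 35} (1983), 129--141.

\bibitem{V02} J. Verstra\"ete, A note on vertex-disjoint cycles, {\it Combin. Probab. Comput.} {\bf 11} (2002), 97--102.

\bibitem{V03} J. Verstra\"ete, Vertex-disjoint cycles of the same length, {\it J. Combin. Theory Ser. B} {\bf 88} (2003), 45--52.

\end{thebibliography}

\end{document}
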